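\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short proof of the bifurcation of standing waves in a
counter-rotating vortex filament pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Azpeitia proved that infinitely many branches of standing waves,
each with a fixed rational frequency, bifurcate from a pair of straight
counter-rotating vortex filaments. We derive this theorem from an inequality
between integers and one application of the implicit function theorem, at a
point where the derivative is the identity. The argument also shows that every
amplitude in his family with nonzero frequency is non-resonant, and that the
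waves are real analytic.
\end{abstract}

\section*{Introduction}

Klein, Majda and Damodaran \cite{KMD} obtained from the Euler equation an
asymptotic model for nearly parallel vortex filaments. For circulations of
equal sign, global existence near certain straight configurations is proved in
\cite{KPV}. For circulations of opposite sign, two filaments can collide in
finite time \cite{BFM}. This note concerns the periodic motions without
collision that Garc\'{\i}a-Azpeitia \cite{GA} found in the second case.

Let $(u_{1}(t,s),s)$ and $(u_{2}(t,s),s)$ be two filaments in
$\mathbb{C}\times\mathbb{R}$ with circulations $1$ and $-1$. Their separation
$w_{1}=u_{1}-u_{2}$ is governed by
\begin{equation}
\partial_{t}^{2}w_{1}=-\partial_{s}^{4}w_{1}+\partial_{s}^{2}\left(
|w_{1}|^{-2}w_{1}\right). \label{EQ}
\end{equation}
A constant solution $w_{1}=a>0$ represents a straight pair in uniform
translation, and $a$ is called its amplitude. We prove the main theorem of
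\cite{GA} in the following form.

\begin{theorem}
\label{main}Let $q$ and $k_{0}$ be positive integers with
$p=qk_{0}^{2}-1\geq1$. Then the amplitude $a_{0}>0$ defined by
\begin{equation}
a_{0}^{-2}=\frac{2}{q}-\frac{1}{k_{0}^{2}q^{2}} \label{a}
\end{equation}
is non-resonant (Definition \ref{NR}). Moreover, equation (\ref{EQ}) has a
continuous injective curve of real analytic solutions, parameterized by
$b\in[0,b_{0}]$ for some $b_{0}>0$, which have period $2\pi q/p$ in $t$ and
satisfy
\begin{equation}
w_{1}(t,s)=w_{1}(-t,s)=w_{1}(t,-s)=w_{1}(t,s+2\pi/k_{0})=\bar{w}_{1}(t,s)
\label{sym}
\end{equation}
and
\begin{equation}
w_{1}(t,s)=a_{0}+b\cos(pt/q)\cos k_{0}s+\mathcal{O}_{C^{4}}(b^{2}).
\label{es}
\end{equation}
\end{theorem}

Different values of $k_{0}$ give different amplitudes, so each $q$ has
infinitely many non-resonant ones. The only pair left out is $q=k_{0}=1$, for
which $p=0$, the period is undefined and the amplitude is resonant. Thus
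Theorem \ref{main} contains all of \cite[Theorem 1]{GA}, where the symmetry
index $l_{0}$ equals $0$.

The only earlier proof known to us is the original one. It makes a
Lyapunov--Schmidt reduction in Sobolev spaces and solves the range equation by
contraction, using asymptotic eigenvalue estimates that are uniform in $a$. It
then selects non-resonant amplitudes by a maximality argument, reduces the
kernel with an isotropy subgroup, and applies the Crandall--Rabinowitz
theorem. Craig and Garc\'{\i}a-Azpeitia \cite{CG} later applied the same
reduction to a Schr\"{o}dinger equation for $n+1$ filaments, and there they
determined the kernel for every $k_{0}$. Irrational frequencies, which lead to
small divisors, are treated for co-rotating filaments in \cite{CGY}.

Our proof has two steps. The first is arithmetic. On the spatial mode
$k=mk_{0}$, an eigenvalue of the linearized equation equals $q^{-2}$ times the
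difference between a perfect square and an integer $R$. For $m\geq2$, this
integer lies between two consecutive squares, at distance at least $m^{2}/2$
from both. This one observation gives non-resonance and also the gain of two
derivatives that the nonlinearity requires. The second step is a substitution
that encodes both the wave and the amplitude $a$ in a single function $h$. The
problem becomes
\[
h=\mathcal{O}(\Vert h\Vert^{2}+|b|)
\]
in an algebra of cosine series, and the implicit function theorem solves it.
There is no splitting into range and kernel equations, no selection of
amplitudes and no appeal to a bifurcation theorem. The linear operator is
inverted only at $a=a_{0}$.

Several ideas come from earlier work. Fixing a rational frequency and varying
an external parameter goes back to Kielh\"{o}fer \cite{Ki}. The amplitudes
(\ref{a}), the symmetries (\ref{sym}), and the idea that the integrality of
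$pj-qk^{2}$ yields two spatial derivatives are from \cite{GA}. Dividing by $b$
and letting the parameter take the place of the kernel direction is the device
with which Crandall and Rabinowitz \cite{CR} prove their theorem; our
substitution is an explicit form of it. Trapping an integer between
consecutive squares and working in a weighted Wiener algebra are standard
techniques.

Section 1 fixes the notation. Section 2 makes the substitution and deduces
Theorem \ref{main} from two propositions, which are proved in Sections 3 and
4. Section 5, which is not needed for Theorem \ref{main}, applies the same
argument to the second kind of wave pictured in \cite{GA}.

\section{Setting the problem}

Fix $q$, $k_{0}$, $p$ and $a_{0}$ as in Theorem \ref{main}, and put $\nu=p/q$.
We seek positive real solutions of the form
\[
w_{1}=a+bv(t,s),
\]
where $a>0$ and $b$ are constants. For such functions,
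\[
|w_{1}|^{-2}w_{1}=\frac{1}{a+bv}
=\frac{1}{a}-\frac{bv}{a^{2}}+\frac{b^{2}v^{2}}{a^{2}(a+bv)}.
\]
Hence $w_{1}$ solves (\ref{EQ}) whenever
\begin{equation}
Lv+\partial_{s}^{2}\left((a_{0}^{-2}-a^{-2})v+\frac{bv^{2}}{a^{2}(a+bv)}
\right)=0, \label{v}
\end{equation}
where
\[
L=-\partial_{t}^{2}-\partial_{s}^{4}-a_{0}^{-2}\partial_{s}^{2}.
\]
Set
\[
e_{j,k}=\cos(j\nu t)\cos ks,\qquad
\lambda_{j,k,l}=(\nu j)^{2}-k^{4}+(-1)^{l}a_{0}^{-2}k^{2}.
\]
Then $Le_{j,k}=\lambda_{j,k,0}\,e_{j,k}$. The numbers $\lambda_{j,k,1}$ are
the eigenvalues for purely imaginary perturbations of $a_{0}$. They enter
Theorem \ref{main} only through the following definition, which is that of
\cite{GA} for the lattice point $(1,k_{0},0)$.

\begin{definition}
\label{NR}The amplitude $a_{0}$ is \emph{non-resonant} if the zeros of
$\lambda_{j,k,l}$ in $\mathbb{Z}\times k_{0}\mathbb{Z}\times\{0,1\}$ with
$(j,k)\neq(0,0)$ are exactly the points $(\pm1,\pm k_{0},0)$.
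\end{definition}

\section{The reduction to one equation}

Let $X$ be the Banach space of series with real coefficients
\[
h=\sum h_{j,k}e_{j,k},\qquad\Vert h\Vert=\sum2^{j+k}|h_{j,k}|<\infty,
\]
where $j=0,1,2,\dots$ and $k=0,k_{0},2k_{0},\dots$. Its elements have period
$2\pi q/p$ in $t$ and the symmetries (\ref{sym}). Because of the exponential
weight, they are real analytic, they may be differentiated term by term, and
$\Vert h\Vert_{C^{4}}\leq C\Vert h\Vert$. The product $e_{j,k}e_{j',k'}$ is
the average of the four functions $e_{|j\pm j'|,|k\pm k'|}$. Hence
$\Vert fh\Vert\leq\Vert f\Vert\Vert h\Vert$, and $X$ is a Banach algebra with
unit $e_{0,0}=1$.

Write $\phi=e_{1,k_{0}}$, and let $h_{\ast}=h_{1,k_{0}}$ be the coefficient of
$\phi$ in $h$. Proposition \ref{gap} below shows that $L\phi=0$, and that
\[
G1=G\phi=0,\qquad Ge_{j,k}=\frac{k^{2}}{\lambda_{j,k,0}}\,e_{j,k}
\quad\text{for all other }(j,k)
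\]
defines a bounded operator on $X$, of norm at most $2q^{2}k_{0}^{2}$.
Comparing coefficients, we get
\begin{equation}
LGh=\partial_{s}^{2}(h_{\ast}\phi-h). \label{LG}
\end{equation}

For small $h\in X$, make the substitution
\begin{equation}
v=\phi+Gh,\qquad a=(a_{0}^{-2}+h_{\ast})^{-1/2}. \label{sub}
\end{equation}
Then $Lv=\partial_{s}^{2}(h_{\ast}\phi-h)$ and
$(a_{0}^{-2}-a^{-2})v=-h_{\ast}\phi-h_{\ast}Gh$. The two terms $h_{\ast}\phi$
cancel in (\ref{v}), whose left side becomes $-\partial_{s}^{2}F(h,b)$ with
\begin{equation}
F(h,b)=h+h_{\ast}Gh-\frac{bv^{2}}{a^{2}(a+bv)}. \label{F}
\end{equation}
Here $v$ and $a$ are the functions of $h$ given by (\ref{sub}). It is
therefore enough to solve $F(h,b)=0$.

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Non-resonance is part of Proposition \ref{gap}. Proposition \ref{curve}
provides a smooth curve $h(b)\in X$ of zeros of $F$, with
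$\Vert h\Vert=\mathcal{O}(b)$ and $h_{\ast}=\mathcal{O}(b^{2})$. By
(\ref{sub}) we have $a=a_{0}+\mathcal{O}(b^{2})$, so
\[
w_{1}=a+b\phi+bGh=a_{0}+b\phi+\mathcal{O}_{X}(b^{2}).
\]
This gives (\ref{es}). For small $b$ the function $w_{1}$ is positive, and it
solves (\ref{EQ}) because (\ref{v}) holds. Its periodicity, symmetries and
analyticity follow from $w_{1}\in X$. The curve $b\mapsto w_{1}$ is smooth in
$X$, and it is injective since $(w_{1})_{\ast}=b$.
\end{proof}

\section{The eigenvalue estimate}

\begin{proposition}
\label{gap}The amplitude $a_{0}$ is non-resonant. At every point of
$\mathbb{Z}\times k_{0}\mathbb{Z}\times\{0,1\}$ other than
$(\pm1,\pm k_{0},0)$,
\[
|\lambda_{j,k,l}|\geq\frac{k^{2}}{2q^{2}k_{0}^{2}}.
\]
\end{proposition}

\begin{proof}
Put $n=qk_{0}^{2}=p+1$, $|k|=mk_{0}$ and $\sigma=(-1)^{l}$. By (\ref{a}) we
have $q^{2}k_{0}^{2}a_{0}^{-2}=2n-1$, so
\[
q^{2}\lambda_{j,k,l}=(pj)^{2}-R,\qquad R=n^{2}m^{4}-\sigma(2n-1)m^{2}.
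\]
The inequality to be proved reads $|(pj)^{2}-R|\geq m^{2}/2$.

If $m=0$, the inequality is trivial, and $(pj)^{2}-R=(pj)^{2}$ vanishes only
for $j=0$. If $m=\sigma=1$, then $(pj)^{2}-R=p^{2}(j^{2}-1)$, which is zero
for $j=\pm1$ and a nonzero integer otherwise. In every other case, the two
differences
\[
(nm^{2})^{2}-R=\sigma(2n-1)m^{2},\qquad
R-(nm^{2}-\sigma)^{2}=\sigma(m^{2}-\sigma)
\]
have the same sign, and each has absolute value at least $m^{2}/2>0$. Thus $R$
lies between two consecutive squares, at distance at least $m^{2}/2$ from
both. Its distance from the square $(pj)^{2}$ is then at least $m^{2}/2$ as
well.
\end{proof}

\section{The bifurcation equation}

We use the implicit function theorem in the following form
\cite[Section 10.2]{Di}. Let $X$ be a Banach space, and let $F$ be a smooth
map from a neighborhood of $(0,0)\in X\times\mathbb{R}$ into $X$, with
$F(0,0)=0$ and $D_{h}F(0,0)=I$. Then there is a smooth curve $h(b)$, defined
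for small $|b|$, such that $h(0)=0$ and $F(h(b),b)=0$. It satisfies
$h'(0)=-\partial_{b}F(0,0)$.

\begin{proposition}
\label{curve}For the map (\ref{F}), the equation $F(h,b)=0$ has a smooth curve
of solutions $h(b)\in X$, defined for small $|b|$, with
$\Vert h\Vert=\mathcal{O}(b)$ and $h_{\ast}=\mathcal{O}(b^{2})$.
\end{proposition}

\begin{proof}
Near $(h,b)=(0,0)$, the element $a+bv$ is close in $X$ to the nonzero constant
$a_{0}$. Inversion in a Banach algebra is smooth near an invertible element,
by the geometric series, so $F$ is smooth there. From $F(h,0)=h+h_{\ast}Gh$ we
read off $F(0,0)=0$ and $D_{h}F(0,0)=I$. Since
$\partial_{b}F(0,0)=-a_{0}^{-3}\phi^{2}$, the implicit function theorem gives
the solutions
\[
h(b)=ba_{0}^{-3}\phi^{2}+\mathcal{O}_{X}(b^{2}).
\]
Finally, the coefficient of $\phi$ in
$\phi^{2}=\frac{1}{4}(1+\cos2\nu t)(1+\cos2k_{0}s)$ is zero, so
$h_{\ast}=\mathcal{O}(b^{2})$.
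\end{proof}

\section{Figure-eight waves}

The introduction of \cite{GA} also describes waves with symmetry index
$l_{0}=1$, whose leading term is imaginary. They are not part of the theorem
stated there. Our argument produces them at amplitudes just outside the range
$a_{0}^{-2}<2/q$ considered in that paper.

\begin{theorem}
Let $q$ and $k_{0}$ be positive integers with $n=qk_{0}^{2}\geq3$, and set
\[
p=n+1,\qquad a_{0}^{-2}=\frac{2}{q}+\frac{1}{k_{0}^{2}q^{2}}.
\]
Then (\ref{EQ}) has a curve of real analytic solutions
\[
w_{1}(t,s)=a_{0}+ib\cos(pt/q)\cos k_{0}s+\mathcal{O}_{C^{4}}(b^{2})
\]
that are even in $t$ and in $s$, have period $2\pi/k_{0}$ in $s$, and satisfy
$w_{1}(t,s)=\bar{w}_{1}(t+q\pi/p,s)$.
\end{theorem}

\begin{proof}
In the notation of Section 3 we now have $R=n^{2}m^{4}-\sigma(2n+1)m^{2}$.
This equals $0$ for $m=0$ and $p^{2}$ for $(m,\sigma)=(1,-1)$. In every other
case, the differences
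\[
(nm^{2}-\sigma)^{2}-R=\sigma(m^{2}+\sigma),\qquad
R-(nm^{2}-2\sigma)^{2}=\sigma\left((2n-1)m^{2}-4\sigma\right)
\]
have the same sign and absolute value at least $m^{2}/2$, because $n\geq3$.
So Proposition \ref{gap} holds with the zeros $(\pm1,\pm k_{0},1)$ in place of
$(\pm1,\pm k_{0},0)$.

Define $X$ with the basis $e_{j,k}=i^{j}\cos(j\nu t)\cos ks$, keeping the
coefficients real. Only signs change in the product rule, so $X$ is again a
real Banach algebra. Since $\bar{e}_{j,k}=(-1)^{j}e_{j,k}$, conjugation is an
isometry of $X$, and the elements of $X$ have the stated symmetries. As
$|w_{1}|^{-2}w_{1}=1/\bar{w}_{1}$, equation (\ref{v}) now has $\bar{v}$ in
place of $v$ inside the parentheses, and
$Lv=-\partial_{t}^{2}v-\partial_{s}^{4}v-a_{0}^{-2}\partial_{s}^{2}\bar{v}$.
Thus $Le_{j,k}=\lambda_{j,k,l}\,e_{j,k}$, where $l$ is the parity of $j$.
Define $G$ with these eigenvalues. It is bounded and satisfies (\ref{LG}),
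with $\phi=e_{1,k_{0}}=-\bar{\phi}$.

The substitution $v=\phi+Gh$, $a=(a_{0}^{-2}-h_{\ast})^{-1/2}$ turns the left
side of the equation into $-\partial_{s}^{2}F(h,b)$, where
\[
F(h,b)=h-h_{\ast}\overline{Gh}-\frac{b\bar{v}^{2}}{a^{2}(a+b\bar{v})}.
\]
This map is smooth near $(0,0)$, with $F(0,0)=0$, $D_{h}F(0,0)=I$ and
$\partial_{b}F(0,0)=-a_{0}^{-3}\phi^{2}$, and again $(\phi^{2})_{\ast}=0$. The
implicit function theorem gives zeros with $\Vert h\Vert=\mathcal{O}(b)$ and
$h_{\ast}=\mathcal{O}(b^{2})$. Hence
$w_{1}=a+bv=a_{0}+b\phi+\mathcal{O}_{X}(b^{2})$ is the required solution.
\end{proof}

\end{document}
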